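# Extreme multipliers of the free Hardy space need not be column extreme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury and Martin characterized the column extreme multipliers of the free Hardy space. They showed that these are extreme points of the unit ball and asked whether the converse holds. We show that it fails for every $d\ge2$: the extreme points that are not column extreme are norm dense in the unit sphere. There are counterexamples analytic on a ball of any prescribed radius, but there are no rational ones. We also characterize all extreme points. Finally, we answer a question of Popescu by constructing a positive multi-Toeplitz operator of finite entropy that has no analytic factorization.

## 1. Introduction

Fix $2\le d<\infty$. Let $F$ be the Hilbert space of power series $f=\sum_w\hat f(w)w$ in $d$ noncommuting letters, with the words as an orthonormal basis. Its norm is $\|\cdot\|_2$, and inner products are linear in the first variable. We write $f(0)$ for the constant term and $x,y$ for the first two letters.

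Let $\mathcal L$ be the algebra of bounded left multipliers of $F$, with operator norm $\|\cdot\|$. We identify a multiplier with its power series, and $g^*$ always denotes the operator adjoint. The free disc algebra $\mathcal A$ is the norm closure of the polynomials in $\mathcal L$. A multiplier is *inner* if it is isometric and *outer* if it has dense range.

Let $b\in\mathcal L$ with $\|b\|\le1$. We call $b$

- *extreme* if it is an extreme point of the closed unit ball of $\mathcal L$;
- *column extreme* (CE) if $a\in\mathcal L$ and $a^*a\le I-b^*b$ imply $a=0$;
- *row extreme* (RE) if $c\in\mathcal L$ and $cc^*\le I-bb^*$ imply $c=0$.

The de Branges–Rovnyak space $\mathscr H(b)$ is the range of $(I-bb^*)^{1/2}$ with the range norm. A *Pythagorean mate* of $b$ is an $a\in\mathcal L$ with $a^*a+b^*b=I$.

Put $R_wf=fw$. A bounded operator $T$ on $F$ is *multi-Toeplitz* if $R_i^*TR_j=\delta_{ij}T$ for all letters $i,j$. It is *factorable* if $T=a^*a$ for some $a\in\mathcal L$.

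### Known results

In one variable, $b$ is extreme if and only if it is CE. A non-extreme $b$ has a Pythagorean mate, and the polynomials are dense in $\mathscr H(b)$ [S].

For $d\ge 2$, the main theorem of Jury and Martin [JM1, Theorem 6.4] gives a list of conditions equivalent to CE. For scalar $b$ these include $b\notin\mathscr H(b)$, extremality of the Gleason solution, and the Cuntz property of the Clark row isometry. Two parts of the classical dichotomy were not settled.

**Question 1** ([JM1, §6], [JM2, §3]). *Is every extreme point column extreme?*

CE implies extreme, by Popescu [P2] (in terms of entropy) and by [JM1]. Hartz [H] proved the converse for the Drury–Arveson space and all normalized complete Pick spaces, using the column-row property. Augat, Jury and Pascoe [AJP] showed that this property fails for $\mathcal L$, which leaves Question 1 undecided.

**Question 2** ([P2, §1.1], [JM2, Question 1]). *If a multi-Toeplitz operator satisfies $T\ge a^*a$ for some nonzero $a\in\mathcal L$, is $T$ factorable?*

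The hypothesis says that $T\geq 0$ has finite entropy [P2]. The answer is yes if $T$ is invertible [P2], or if it is the real part of a rational multiplier [JM2]. Jury and Martin [JM2] showed that Question 2 is equivalent to asking whether the polynomials are dense in $\mathscr H(b)$ for every non-CE $b$.

To my knowledge both questions have remained open. We answer both negatively.

### New results

**Theorem A.** *Let $b_0\in\mathcal L$ with $\|b_0\|=1$, and let $0<\delta<1$.*

1. *There are a row extreme (hence extreme) $b$ and an invertible $q\in\mathcal L$ such that*
$$\|b-b_0\|<\delta,\qquad \|q-1\|<\delta,\qquad q^*(I-b^*b)q=I-b_0^*b_0 .$$
2. *There is an extreme $b$ with $\|b-b_0\|<\delta$ that is not column extreme.*

*If $b_0\in\mathcal A$, these multipliers can be chosen in $\mathcal A$.*

**Theorem B.**

1. *For every $\rho\ge1$ there is an explicit extreme, non-CE multiplier $b$ with $\sum_w|\hat b(w)|\rho^{|w|}<\infty$. It has a Pythagorean mate with the same summability.*
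2. *For a contractive noncommutative rational multiplier, the properties extreme, CE and inner are equivalent.*

The next theorem adds the correct extreme point condition to the list in [JM1, Theorem 6.4], in the same operator-valued generality. Let $\mathcal H,\mathcal J$ be nonzero Hilbert spaces and let $B:F\otimes\mathcal H\to F\otimes\mathcal J$ be a contractive left multiplier. Call $B$ extreme if it is an extreme point of the set of such multipliers. Call it CE if no nonzero multiplier $A:F\otimes\mathcal H\to F$ satisfies $A^*A\le I-B^*B$. Taking components shows that this agrees with the definition in [JM1]. Call it RE if no nonzero multiplier $C:F\to F\otimes\mathcal J$ satisfies $CC^*\le I-BB^*$.

**Theorem C.**

1. *$B$ is extreme if and only if it is CE or RE. It is RE if and only if $\mathscr H(B)$ contains the range of no nonzero multiplier $F\to F\otimes\mathcal J$.*
2. *$B$ is CE if and only if $xB$ is extreme, if and only if $\theta B$ is extreme for every inner $\theta\in\mathcal L$.*

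Theorem C is elementary, and its proof adapts a lemma of Jury and Martin recorded in [H, §4]. Neither alternative in part 1 can be dropped, even for scalar multipliers: $x$ is CE but not RE, and Theorems A and B give multipliers that are RE but not CE. For such a $b$, the multiplier $xb$ is not extreme although $(xb)^*(xb)=b^*b$. So no condition on $I-b^*b$ alone can characterize extreme points.

**Theorem D.** *For every $0<\varepsilon<1/2$ there is a multi-Toeplitz operator $0\le T\le I$ whose largest factorable minorant $a^*a$ satisfies*
$$|a(0)|\ge1-\varepsilon,\qquad \|ae\|_2\le\varepsilon,\qquad\langle Te,e\rangle\ge1-\varepsilon$$
*for some unit vector $e$. In particular, $T$ has finite entropy and is not factorable.*

*Consequently there are non-CE multipliers $b$, both extreme and non-extreme, that have no Pythagorean mate. For these, the polynomials are not dense in $\mathscr H(b)$.*

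## 2. Preliminaries

We use the following standard facts [P1, DP].

- $\mathcal L$ is the commutant of the right shifts. It is weak\* closed, and the polynomials are weak\* dense in it.
- Every nonzero $g\in\mathcal L$ is an inner multiplier times an outer multiplier.
- A closed subspace $M\subset F\oplus F$ invariant under the right shifts equals $\bigoplus_wR_wE$, where $E=M\ominus\bigoplus_jR_jM$.

The ring of formal power series has no zero divisors. Also $|g(0)|\le\|g\|_2\le\|g\|$, so a contractive multiplier with $|g(0)|\ge1$ is a unimodular constant.

We need the following result of Popescu [P2, §1.1].

**(P)** *Every positive multi-Toeplitz operator $T$ has a largest factorable minorant. If $T$ is invertible, then $T=a^*a$ with $a$ invertible in $\mathcal L$.*

For a contractive $b\in\mathcal L$ and a word $u$, put
$$\kappa_u(b)=\max\{|\hat c(u)|:cc^*\le I-bb^*\},\qquad
\Delta(b)=\max\{|a(0)|^2:a^*a\le I-b^*b\},$$
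where $a,c\in\mathcal L$. The sets of contractive rows $(b\ \ c)$ and contractive columns $\binom ba$ are weak\* compact. Hence the maxima exist, and $\kappa_u$ and $\Delta$ are upper semicontinuous. Clearly $b$ is RE if and only if $\kappa_u(b)=0$ for all $u$, and $b$ is not CE if $\Delta(b)>0$.

If $\|b\|<1$, then
$$\Delta(b)^{-1}=\langle (I-b^*b)^{-1}1,1\rangle. \tag{2.1}$$
Indeed, write $I-b^*b=a^*a$ with $a$ invertible. If $g^*g\le a^*a$, then $\|ga^{-1}\|\le1$, so $|g(0)|\le|a(0)|$. Thus $\Delta(b)=|a(0)|^2$. The right side of (2.1) is $\|(a^{-1})^*1\|_2^2=|a(0)|^{-2}$.

**Lemma 2.1.** *Let $p$ be a polynomial of degree less than $N$. For all $f\in F$,*
$$\|p\,x^Ny\,f\|_2=\|p\|_2\|f\|_2=\|f\,x^Ny\,p\|_2 .$$

*Proof.* Two occurrences of $x^Ny$ in a word cannot overlap. So a word has at most one decomposition $v\,x^Ny\,v'$ with $|v|<N$, and at most one with $|v'|<N$. ∎

The operator $x$ is a unilateral shift, and the isometries $x^jy$ ($j\ge0$) have orthogonal ranges. Hence, for $\varphi$ in the disc algebra $A(\mathbb D)$, the operator $\varphi(x)y$ is $\|\varphi\|_{H^2}$ times an isometry. For $-1<r<1$ let
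$$k_r(z)=\frac{\sqrt{1-r^2}}{1-rz}.$$
Since $|k_r|^2$ is the Poisson kernel, $\|k_r\|_{H^2}=1$ and
$$\|\varphi k_r\|_{H^2}\to|\varphi(\pm1)|\quad\text{as }r\to\pm1. \tag{2.2}$$

## 3. Proof of Theorem C

Suppose $\|B\pm G\|\le1$ for a multiplier $G\ne0$. Averaging gives $B^*B+G^*G\le I$ and $BB^*+GG^*\le I$. A nonzero row and a nonzero column of $G$ show that $B$ is neither CE nor RE.

Conversely, let $A$ and $C$ be nonzero multipliers witnessing that $B$ is neither CE nor RE. For unit vectors $f,g$ put $\gamma=\max(\|Af\|_2,\|C^*g\|_2)$. Then
$$|\langle Bf,g\rangle|\le\min(\|Bf\|_2,\|B^*g\|_2)\le\sqrt{1-\gamma^2}\le1-\tfrac12\gamma^2,
\qquad |\langle CAf,g\rangle|\le\gamma^2 .$$
Hence $\|B\pm\frac12CA\|\le1$. Since there are no zero divisors, $CA\ne0$, so $B$ is not extreme. The description of RE in terms of $\mathscr H(B)$ is Douglas' range inclusion lemma. This proves part 1.

If $\theta$ is inner, then $(\theta B)^*(\theta B)=B^*B$, so $\theta B$ is CE exactly when $B$ is. The multiplier $xB$ is never RE: since $xx^*+yy^*\le I$, we can take $C=y\otimes j$ for a unit vector $j\in\mathcal J$. Part 2 now follows from part 1. ∎

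## 4. Proof of Theorem B

### The explicit counterexample

The series with $\|f\|_{(\rho)}=\sum_w|\hat f(w)|\rho^{|w|}<\infty$ form a Banach algebra $\mathcal W_\rho\subset\mathcal A$.

List the words as $u_1,u_2,\dots$, with every word repeated infinitely often. Put $w_j=u_jx^{N_j}$, where $N_j>|w_i|$ for all $i<j$, and set
$$p=\sum_{j\ge1}\epsilon_jw_j,\qquad\epsilon_j=2^{-j^2}\rho^{-|w_j|-1}.$$
Then $\|py\|_{(\rho)}<1$. We claim that
$$g\in F,\quad\langle gv,p\rangle=0\text{ for all words }v\quad\Longrightarrow\quad g=0. \tag{4.1}$$
Take $v=x^{N_j}$. The words $w_i$ with $i<j$ are too short to occur in $gv$, and $\langle gv,w_j\rangle=\hat g(u_j)$. Therefore
$$|\hat g(u_j)|\le\|g\|_2\,\epsilon_j^{-1}\sum_{i>j}\epsilon_i\longrightarrow0 .$$
Every word occurs infinitely often in the list, so $g=0$.

Choose $t>0$ so that
$$a=t(1-x)(1+py)^{-1}$$
satisfies $\|a\|_{(\rho)}\le\frac12$. Define
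$$h=\|a\|_2^2+2\sum_{w\ne\emptyset}\Big(\sum_v\overline{\hat a(v)}\,\hat a(vw)\Big)w,
\qquad b=(1-h)(1+h)^{-1}.$$
We have $\|h\|_{(\rho)}\le2\|a\|_{(\rho)}^2\le\frac12$, so $b\in\mathcal W_\rho$. Expanding $a^*a$ gives $\operatorname{Re}h=a^*a$. Hence
$$(1+h)^*(I-b^*b)(1+h)=4a^*a=(1+h)(I-bb^*)(1+h)^*. \tag{4.2}$$
By the first equality, $b$ is contractive and has the nonzero Pythagorean mate $2a(1+h)^{-1}\in\mathcal W_\rho$. So $b$ is not CE.

Suppose $cc^*\le I-bb^*$, and put $g=\frac12(1+h)c$. By the second equality in (4.2), $gg^*\le a^*a$. Consider the vectors $\xi_r=k_r(x)\in F$ and $f_r=(1+py)\xi_r$. By (2.2),
$$\|g^*f_r\|_2\le\|af_r\|_2=t\|(1-z)k_r\|_{H^2}\to0\qquad(r\to1).$$
A word $vyx^j$ determines $v$ and $j$, so right multiplication by $y\xi_r$ is an isometry of $F$. Its range is orthogonal to $\xi_r$, which does not involve the letter $y$. Thus for every word $v$,
$$\langle gv,p\rangle=\langle gvy\xi_r,\ \xi_r+py\xi_r\rangle=\langle vy\xi_r,\ g^*f_r\rangle\longrightarrow0 .$$
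By (4.1), $g=0$, so $c=0$. Hence $b$ is RE, and it is extreme by Theorem C. ∎

### Rational multipliers

Inner implies CE, and CE implies extreme. Let $b$ be rational, contractive and not inner. The rational dichotomy theorem of [JM2] states that $b$ is then not CE and has a rational outer Pythagorean mate $a$. By Theorem C it suffices to show that $b$ is not RE.

Let $\Theta=\binom ba:F\to F\oplus F$, which is an isometry, and let $\phi=\Theta1$. The backward shifts of a rational series span a finite-dimensional space [BR, Chapter 1]. So
$$M=\{R_w^*\phi:w\ne\emptyset\}^\perp$$
has finite codimension. It is invariant under the right shifts. Since $\langle R_w\phi,\phi\rangle=\langle w,1\rangle=0$ for $w\neq\emptyset$, we have $\phi\in M$. Since $R_j^*\phi\perp M$, in fact $\phi\in E=M\ominus\bigoplus_jR_jM$.

As $a$ is injective, $\Theta F\cap(F\oplus0)=0$, so $\Theta F$ has infinite codimension. Thus $M\neq\Theta F$, and $E$ contains a unit vector $\psi\perp\phi$. The map $w\mapsto R_w\psi$ defines an isometric multiplier $\Psi=\binom c{c'}$ whose range is orthogonal to $\Theta F$. The upper left corner of $\Theta\Theta^*+\Psi\Psi^*\le I$ is $bb^*+cc^*\le I$.

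If $c=0$, then $a^*c'=\Theta^*\Psi=0$. Since $a$ is outer, this gives $c'=0$, which is impossible. So $c\ne0$ and $b$ is not RE. ∎

## 5. Proof of Theorem A

For part 1, we make one number $\kappa_u$ small by a perturbation that changes $I-b^*b$ only by a congruence, and then iterate. For part 2, we show in addition that the non-CE multipliers are dense in the unit sphere. Every construction in this section preserves $\mathcal A$.

### Perturbing to a row extreme multiplier

The point of the next lemma is that its bound does not depend on $N$.

**Lemma 5.1.** *Let $u$ be a word, $N\geq 1$, $w=ux^Ny$ and $K=2|u|+3$. There is a real-linear map $\Gamma:\mathcal L\to\mathcal L$ of norm at most $K$, preserving $\mathcal A$, such that $\operatorname{Re}\Gamma(g)=\operatorname{Re}(w^*g)$.*

*Proof.* Define the polynomial
$$P(g)=\sum_{w=vv',\ v'\ne\emptyset}\overline{\hat g(v)}\,v' .$$
If $g$ is a word, then $w^*g-P(g)^*$ is a word or zero. By linearity and weak\* continuity, $w^*g-P(g)^*\in\mathcal L$ for every $g\in\mathcal L$. Set
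$$\Gamma(g)=w^*g-P(g)^*+P(g).$$
This has the required real part, and it maps polynomials to polynomials.

The suffixes $v'=x^jy$, $0\le j\le N$, are isometries with orthogonal ranges. Their total contribution to $P(g)$ therefore has norm at most $\|g\|_2\le\|g\|$. There are $|u|$ other nonempty suffixes. So $\|P(g)\|\le(|u|+1)\|g\|$, and $\|\Gamma\|\le K$. ∎

**Lemma 5.2.** *Let $\|b_0\|=1$, let $u$ be a word, and let $\delta>0$. There are $b\in\mathcal L$ of norm one and an invertible $q\in\mathcal L$ such that*
$$\|b-b_0\|<\delta,\quad\|q-1\|<\delta,\quad q^*(I-b^*b)q=I-b_0^*b_0,\quad\kappa_u(b)<\delta .$$

*Proof.* Put $T_0=I-b_0^*b_0$ and $K=2|u|+3$, and let $0<\epsilon\le1/(2K)$. Since $\|b_0\|=1$, there is a polynomial $f$ with
$$\|f\|_2=1,\qquad\langle T_0f,f\rangle\le\epsilon^4 .$$
Choose $N>\deg f$ so that the part of $b_0f$ supported on words of length greater than $N$ has norm at most $\epsilon^2$. Let $w=ux^Ny$, and let $\Gamma$ be as in Lemma 5.1.

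*Construction.* Since $\epsilon K/2\le1/4$, the contraction mapping theorem gives $m\in\mathcal L$ with
$$m=1-\frac\epsilon2\,\Gamma(b_0m)-\frac{\epsilon^2}4 . \tag{5.1}$$
From $\|m-1\|\le\frac{\epsilon K}2(1+\|m-1\|)+\frac{\epsilon^2}4$ we get $\|m-1\|\le K\epsilon\le\frac12$. Thus $m$ and $2-m$ are invertible, and $\|m^{-1}-1\|\le2K\epsilon$. Set
$$b=(b_0m+\epsilon w)(2-m)^{-1},\qquad q=(2-m)m^{-1}.$$
Then
$$\|b-b_0\|\le(4K+2)\epsilon,\qquad\|q-1\|\le4K\epsilon,\qquad bq=b_0+\epsilon wm^{-1}. \tag{5.2}$$

Taking real parts in (5.1) gives $4\operatorname{Re}(1-m)=2\epsilon\operatorname{Re}(w^*b_0m)+\epsilon^2$. Therefore
$$(2-m)^*(2-m)-(b_0m+\epsilon w)^*(b_0m+\epsilon w)=m^*T_0m .$$
This says that $q^*(I-b^*b)q=T_0$. In particular, $I-b^*b$ is positive and not invertible, so $\|b\|=1$.

*Estimate of $\kappa_u(b)$.* Let $cc^*\le I-bb^*$. Since $b^*(I-bb^*)b\le I-b^*b$,
$$\|c^*bqf\|_2^2\le\langle(I-b^*b)qf,qf\rangle=\langle T_0f,f\rangle\le\epsilon^4 . \tag{5.3}$$
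Put $\xi=x^Nyf$. By Lemma 2.1, right multiplication by $\xi$ is isometric. So $\|\xi\|_2=1$, $\|c\xi\|_2\le1$, and
$$\langle c\xi,wf\rangle=\langle c\xi,u\xi\rangle=\hat c(u).$$
By (5.2),
$$\epsilon\,\hat c(u)=\langle c\xi,bqf\rangle-\langle c\xi,b_0f\rangle-\epsilon\langle c\xi,w(m^{-1}-1)f\rangle .$$
The first term on the right has modulus at most $\epsilon^2$, by (5.3). So does the second, because $c\xi$ is supported on words of length greater than $N$. The third has modulus at most $2K\epsilon^2$. Hence
$$\kappa_u(b)\le(2K+2)\epsilon .$$
Since $K$ depends only on $u$, any sufficiently small $\epsilon$ works. ∎

**Proof of Theorem A(1).** List the words as $u_1,u_2,\dots$, each repeated infinitely often, and let $\delta_1=\delta/4$. Given $b_{j-1}$ and $\delta_j$, apply Lemma 5.2 to $b_{j-1},u_j,\delta_j$ to obtain $b_j,q_j$. By upper semicontinuity, choose $0<\delta_{j+1}\le\delta_j/2$ so that $\kappa_{u_j}(b')<\delta_j$ for every contractive $b'$ with $\|b'-b_j\|\le2\delta_{j+1}$.

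The $b_j$ converge in norm to some $b$, and $\|b-b_j\|\le2\delta_{j+1}$ for all $j\ge0$. Hence $\|b-b_0\|<\delta$, and $\kappa_{u_j}(b)<\delta_j$ for all $j\geq 1$. It follows that $\kappa_u(b)=0$ for every $u$, so $b$ is RE.

The products $q_j\cdots q_1$ converge in norm to some $q$ with $\|q-1\|\le e^{\delta/2}-1<\delta$. So $q$ is invertible. Passing to the limit in
$$(q_j\cdots q_1)^*(I-b_j^*b_j)(q_j\cdots q_1)=I-b_0^*b_0$$
completes the proof. ∎

### Non-CE multipliers are dense in the unit sphere

**Lemma 5.3.** *Let $b\in\mathcal L$ and $\eta>0$. There are a polynomial $\tau$ and a unit vector $f$ with*
$$\|\tau\|\le1,\quad\|\tau\|_2<\eta,\quad\|\tau f-f\|_2<\eta,\quad\|bf\|_2>\|b\|-\eta .$$

*Proof.* Choose a polynomial $p$ with $\|p\|_2=1$ and $\|bp\|_2>\|b\|-\eta$. Fix an integer $J>2/\eta^2$. For $N>\deg p$, the multiplier $\theta=px^Ny$ is inner by Lemma 2.1, and $\theta(0)=0$. So its powers are orthonormal in $F$. Put
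$$\tau=\frac1J\sum_{j=1}^J\theta^j,\qquad g=\frac1J\sum_{j=0}^{J^2-1}\theta^j,\qquad f=\theta g .$$
Then $\|\tau\|\le1$, $\|\tau\|_2=J^{-1/2}$ and $\|f\|_2=\|g\|_2=1$. For $1\le j\le J$ we have $\|\theta^jf-f\|_2^2=2j/J^2\le2/J$. Hence $\|\tau f-f\|_2<\eta$.

It remains to choose $N$. The $\ell^1$ norm of the coefficients of $g$ is bounded by a constant $C$ depending only on $p$ and $J$. So right multiplication by $x^Nyg$ has norm at most $C$. Let $p_N$ be the part of $bp$ of degree less than $N$. Since $bf=(bp)x^Nyg$, Lemma 2.1 gives
$$\|bf\|_2\ge\|p_N\|_2-C\|bp-p_N\|_2 .$$
The right side tends to $\|bp\|_2$, so a large $N$ works. ∎

**Lemma 5.4.** *Let $0<\|b\|<t<1$ and $\eta>0$. There is $b'\in\mathcal L$ with*
$$t-\eta<\|b'\|\le t,\qquad\|b'-b\|\le t-\|b\|,\qquad\Delta(b')>\Delta(b)-\eta .$$

*Proof.* Take $\tau_k,f_k$ from Lemma 5.3 with tolerance $1/k$. Put $\lambda=t/\|b\|-1$ and $b_k=b(1+\lambda\tau_k)$. Then $\|b_k\|\le t$ and $\|b_k-b\|\le t-\|b\|$. Also
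$$\|b_k\|\ge(1+\lambda)\|bf_k\|_2-\lambda\|\tau_kf_k-f_k\|_2\longrightarrow t .$$

For each word $w\in F$, both $\|\tau_kw\|_2$ and $\|\tau_k^*w\|_2$ are at most $\|\tau_k\|_2$. So $\tau_k\to0$ and $\tau_k^*\to0$ strongly, and $I-b_k^*b_k\to I-b^*b$ strongly. These operators are all at least $(1-t^2)I$, so their inverses converge strongly too. By (2.1), $\Delta(b_k)\to\Delta(b)$. Take $b'=b_k$ with $k$ large. ∎

**Proof of Theorem A(2).** Let $\epsilon=\delta/6$ and $b_1=(1-\epsilon)b_0$. Then $\Delta(b_1)>0$. Repeated use of Lemma 5.4 gives $b_2,b_3,\dots$ such that, for all $j\geq 1$,
$$0<1-\|b_j\|\le2^{1-j}\epsilon,\qquad\|b_{j+1}-b_j\|\le1-\|b_j\|,\qquad\Delta(b_j)>\tfrac12\Delta(b_1).$$
The norm limit $b_\infty$ satisfies $\|b_\infty\|=1$ and $\|b_\infty-b_0\|\le3\epsilon=\delta/2$. By upper semicontinuity, $\Delta(b_\infty)>0$. So $a^*a\le I-b_\infty^*b_\infty$ for some $a\ne0$.

Apply part 1 to $b_\infty$ with tolerance $\delta/2$. We obtain an extreme $b$ with $\|b-b_0\|<\delta$, and an invertible $q$ with
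$$(aq^{-1})^*(aq^{-1})\le I-b^*b .$$
Thus $b$ is not CE. ∎

## 6. Proof of Theorem D

We construct invertible contractive multipliers $s_n$ whose products $s_n\cdots s_1$ have constant terms close to $1$, but which send a fixed unit vector close to an orthonormal sequence. The operator $T$ will retain the mass that a weak limit of these products loses.

**Lemma 6.1.** *Let $0<\eta<1$ and $\zeta\in\{1,-1\}$. There are $\alpha,\beta\in A(\mathbb D)$, with $\alpha$ invertible and $|\alpha|^2+|\beta|^2\le1$, such that*
$$\alpha(0)>1-\eta,\quad|\alpha(\pm1)|<\eta,\quad|\beta(\zeta)-1|<\eta,\quad|\beta(-\zeta)|<|\alpha(-\zeta)| .$$

*Proof.* Replacing $z$ by $-z$, we may assume $\zeta=1$. For $0<t<1$ put
$$\mu(z)=\frac{\sqrt t\,(1-z)}{1-tz},\qquad\nu(z)=\frac{1-t}{1-tz}.$$
Then $|\mu|^2+|\nu|^2=1$ on the circle, so $|\mu|^2+|\nu|^2\le1$ in the disc. For $0<\sigma<1$ let
$$\alpha(z)=\mu(\sigma z)\mu(-\sigma z),\qquad\beta(z)=\nu(\sigma z)\mu(-\sigma z).$$
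Then $\alpha$ is invertible, $|\alpha|^2+|\beta|^2\le1$ and $\alpha(0)=t$. As $\sigma\to1$,
$$\alpha(\pm1)\to0,\qquad\beta(1)\to\frac{2\sqrt t}{1+t},\qquad\frac{\beta(-1)}{\alpha(-1)}\to\frac{1-t}{2\sqrt t}.$$
Choose first $t$ and then $\sigma$ close to $1$. ∎

**Step 1: the factors.** Choose $\eta_n>0$ with $\sum_{n\ge1}\eta_n=\varepsilon/6$. Take $\alpha_n,\beta_n$ from Lemma 6.1 with $\eta=\eta_n$ and $\zeta=(-1)^n$, and put $\psi_n=\beta_n/\alpha_n$.

For $-1<r_n<1$, the multiplier $V_n=k_{r_n}(x)y$ is an isometry, and $\|\varphi(x)V_n\|=\|\varphi k_{r_n}\|_{H^2}$ for $\varphi\in A(\mathbb D)$. Since $x^*y=0$, we have $x^*V_n=r_nV_n$. Hence
$$\varphi(x)^*V_n=\overline{\varphi(r_n)}\,V_n. \tag{6.1}$$
By (2.2), we can choose each $r_n$ so close to $(-1)^n$ that, for all $n\ge1$,
$$\|\alpha_n(x)V_n\|<\eta_n,\qquad\|(\beta_n(x)-1)V_n\|<\eta_n, \tag{6.2}$$
$$|\alpha_n(r_{n+1})|<\eta_n,\qquad\|\psi_n(x)V_{n+1}\|<1. \tag{6.3}$$
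Each $r_n$ is subject to at most four conditions, and they involve only functions that are already fixed. Define
$$s_n=\frac{\alpha_n(x)+V_{n+1}\beta_n(x)}{1+\eta_n}.$$
These multipliers have four properties.

*(a) $\|s_n\|\le1$.* By (6.1) and (6.3),
$$(1+\eta_n)^2s_n^*s_n=\alpha_n(x)^*\alpha_n(x)+\beta_n(x)^*\beta_n(x)+2\operatorname{Re}\big(\overline{\alpha_n(r_{n+1})}\,V_{n+1}\beta_n(x)\big)\le(1+2\eta_n)I .$$

*(b) $s_n$ is invertible in $\mathcal L$.* We have $(1+\eta_n)s_n=(1+V_{n+1}\psi_n(x))\alpha_n(x)$. By (6.3), $1+\psi_n(x)V_{n+1}$ is invertible. Hence so is $1+V_{n+1}\psi_n(x)$.

*(c) $s_n(0)\ge1-2\eta_n$.* Indeed, $s_n(0)=\alpha_n(0)/(1+\eta_n)$.

*(d) $\|s_nV_n-V_{n+1}V_n\|\le3\eta_n$.* By (6.2), the operator
$$(1+\eta_n)s_nV_n-V_{n+1}V_n=\alpha_n(x)V_n+V_{n+1}(\beta_n(x)-1)V_n$$
has norm at most $2\eta_n$. Now use (a).

**Step 2: the operator $T$.** Put $a_n=s_n\cdots s_1$. By (a), the multi-Toeplitz operators $a_n^*a_n$ decrease. Their strong limit $T$ is multi-Toeplitz, and $0\le T\le I$.

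Let $a\in\mathcal L$ be the weak\* limit of a subsequence of $(a_n)$. Weak lower semicontinuity of the norm gives $a^*a\le T$. By (c),
$$a(0)=\lim_na_n(0)=\prod_ns_n(0)\ge1-\varepsilon/3 .$$

Let $e_n=V_n\cdots V_11$ and $e=e_1$. Every word occurring in the unit vector $e_n$ contains exactly $n$ letters $y$. So $(e_n)$ is orthonormal. By (d), $\|s_ne_n-e_{n+1}\|_2\le3\eta_n$. Using (a) and induction,
$$\|a_ne-e_{n+1}\|_2\le3\sum_{j\le n}\eta_j\le\varepsilon/2 .$$
Since $\|e_n\|_2=1$ and $e_n\to0$ weakly, it follows that
$$\langle Te,e\rangle\ge(1-\varepsilon/2)^2\ge1-\varepsilon,\qquad\|ae\|_2\le\varepsilon/2 .$$
In particular, $T\ne a^*a$.

**Step 3: $a^*a$ is the largest factorable minorant.** Let $g^*g$ be the largest factorable minorant of $T$, given by (P). By inner–outer factorization we may take $g$ outer. Then
$$a^*a\le g^*g\le T\le a_n^*a_n .$$
By (b), $ga_n^{-1}$ is a contractive multiplier. So $|g(0)|\le a_n(0)$ for all $n$, and hence $|g(0)|\le a(0)$.

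Since $a^*a\le g^*g$ and $g$ has dense range, there is a contraction $s$ with $sg=a$. It commutes with the right shifts on the range of $g$, hence everywhere. So $s\in\mathcal L$. Now
$$0<a(0)=|s(0)|\,|g(0)|\le|s(0)|\,a(0).$$
Thus $|s(0)|\ge1$, so $s$ is a unimodular constant and $g^*g=a^*a$. Since $T\neq a^*a$, the operator $T$ is not factorable.

**Step 4: multipliers without a mate.** By (P) there is $b_0\in\mathcal L$ with $b_0^*b_0=I-T/2$. Since $T$ is not factorable, (P) also shows that $T$ is not invertible. So $\|b_0\|=1$.

Theorem A(1) gives an extreme $b$ and an invertible $q\in\mathcal L$ with
$$q^*(I-b^*b)q=T/2 .$$
The nonzero multiplier $aq^{-1}/\sqrt2$ shows that $b$ is not CE. If $a'$ were a Pythagorean mate of $b$, then $T=2(a'q)^*(a'q)$ would be factorable. So $b$ has no mate.

The multiplier $xb$ satisfies $(xb)^*(xb)=b^*b$. Hence it too is non-CE and has no mate, and by Theorem C it is not extreme.

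Finally, Jury and Martin [JM2] prove the following for non-CE $b$: the polynomials are dense in $\mathscr H(b)$ if and only if $I-b^*b$ equals its largest factorable minorant. In their terminology, the column formed by $b$ and its Sarason function is inner. They work with right multipliers, which correspond to ours under reversal of words. So the polynomials are dense in neither $\mathscr H(b)$ nor $\mathscr H(xb)$. ∎

## References

[AJP] M. Augat, M. T. Jury and J. E. Pascoe, *Effective noncommutative Nevanlinna–Pick interpolation in the row ball, and applications*, arXiv:2005.07556.

[BR] J. Berstel and C. Reutenauer, *Noncommutative Rational Series with Applications*, Cambridge University Press, 2011.

[DP] K. R. Davidson and D. R. Pitts, *Invariant subspaces and hyper-reflexivity for free semigroup algebras*, Proc. London Math. Soc. 78 (1999), 401–430.

[H] M. Hartz, *Every complete Pick space satisfies the column-row property*, Acta Math. 231 (2023); arXiv:2005.09614.

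[JM1] M. T. Jury and R. T. W. Martin, *Column extreme multipliers of the free Hardy space*, J. London Math. Soc. 101 (2020); arXiv:1807.08371.

[JM2] M. T. Jury and R. T. W. Martin, *Sub-Hardy Hilbert spaces in the non-commutative unit row-ball*, arXiv:2204.05016.

[P1] G. Popescu, *Multi-analytic operators on Fock spaces*, Math. Ann. 303 (1995), 31–46.

[P2] G. Popescu, *Entropy and multivariable interpolation*, Mem. Amer. Math. Soc. 184 (2006); arXiv:math/0312365.

[S] D. Sarason, *Sub-Hardy Hilbert Spaces in the Unit Disk*, Wiley, 1994.
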